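# A short proof of cutoff for the censored Curie–Weiss dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Lubetzky and Peres proved that the censored Glauber dynamics of the mean-field Ising model at inverse temperature $1+\delta$ has cutoff with window $n/\delta$ whenever $\delta^2n\to\infty$. They also found the cutoff time and the order of the spectral gap. We give a short, self-contained proof of all these statements, with explicit error bounds. One estimate on a first-order recursion controls the time the magnetization takes to reach equilibrium. One trace computation passes from the magnetization to the full configuration. There is no coupling argument and no division of the trajectory into phases.

## 1. Introduction

### The model and the theorems

For $\sigma\in\{\pm1\}^n$ let $S(\sigma)=\frac1n\sum_i\sigma_i$ and $\mu(\sigma)\propto\exp(\frac\beta n\sum_{i<j}\sigma_i\sigma_j)$. The Glauber dynamics $(X_t)$ picks a uniform site $i$ and sets its spin to $\pm1$ with probability $\frac12[1\pm\tanh\beta(S(\sigma)-\sigma_i/n)]$.

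The *censored dynamics* $(Y_t)$ lives on $\{S\ge0\}$. It makes a Glauber step, and then reverses all spins if the magnetization has become negative. Let $\nu$ be its stationary law, and put
$$d_\sigma(t)=\|\mathbb P_\sigma(Y_t\in\cdot)-\nu\|_{\rm TV},\qquad d(t)=\max_\sigma d_\sigma(t).$$
Real times are rounded down, and distances at negative times are defined to be $1$.

Let $\beta=1+\delta>1$ and $f(s)=\tanh(\beta s)-s$. Let $\zeta$ be the positive root of $f$, and set
$$\kappa=-f'(\zeta)=\beta\zeta^2-\delta,\qquad N=\delta^2n,\qquad w=n/\delta,$$
$$t_n^+=\frac{n}{2\kappa}\log N,\qquad t_n=\frac n{2\delta}\log N+t_n^+=\Big(\frac12+\frac1{2(\zeta^2\beta/\delta-1)}\Big)\frac n\delta\log(\delta^2n).$$

Fix any $\delta_0<\infty$ and assume $0<\delta\le\delta_0$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\delta_0$.

**Theorem 1.** *If $N\ge C$ and $\gamma\ge C$, then*
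$$d(t_n-\gamma w)\ge1-\frac C\gamma,\qquad d(t_n+\gamma w)\le\frac C{\sqrt\gamma}+\frac C{\sqrt{\delta n}}.$$
*The same bounds hold from the all-plus configuration $\mathbf 1$, with $d_{\mathbf 1}$ and $t_n^+$ in place of $d$ and $t_n$.*

*In particular, if $\delta^2n\to\infty$ arbitrarily slowly, there is cutoff with window $n/\delta$, at time $t_n$ from the worst start and at time $t_n^+$ from $\mathbf 1$.*

**Theorem 2.** *If $N\ge C$, the spectral gap $1-\max_{\lambda\neq1}|\lambda|$ of the censored dynamics is $\asymp\delta/n$.*

These contain the two main theorems of Ding, Lubetzky and Peres [5]. An upper bound on $\delta$ is implicit in that paper, which treats $\delta=o(1)$ and fixed $\delta$. Some restriction is necessary. For $\delta=n^2$, every update made at magnetization at least $2/n$ gives a plus with overwhelming probability. The chain then mixes by the coupon-collector time $(1+o(1))n\log n$, whereas $t_n\ge t_n^+\ge\frac52n\log n$.

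### Previous work

Levin, Luczak and Peres [10] proved that the mixing time has order $n\log n$ for fixed $\beta>1$. The only previous proof of the cutoff that I know is the original one [5].

That proof follows the magnetization through four phases, $0\to n^{-1/4}\to\sqrt\delta\to\zeta$ and $1\to\zeta$, using recursions for three moments, correlation inequalities and escape estimates. It then couples two magnetization chains and verifies the hypotheses of the two-coordinate coupling of [10]. Fixed $\delta$ requires separate modifications. The spectral gap uses conductance estimates from the companion paper [6].

The link between cutoff and hitting times in birth-and-death chains is well understood. See Ding, Lubetzky and Peres [7], Chen and Saloff-Coste [3], and Lancia, Nardi and Scoppola [9], who apply it to the high-temperature magnetization chain. For our problem, these criteria leave two tasks: estimating the hitting time to precision $n/\delta$, and passing to the full configuration. The cutoff theorem of Barbour, Brightwell and Luczak [2] concerns a fixed drift and compact subsets of a basin of attraction. It covers neither a start at the unstable point $0$ nor the limit $\delta\to0$.

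### What is new

The contribution is a short solution of each of these two tasks.

1. **One recursion replaces the four phases** (Section 3). We add the noise level $\sqrt{\delta/n}$ to the drift. The reciprocal of this regularized drift approximates the mean crossing time of every edge, including those near $0$ and $\zeta$. A single lemma bounds the mean, the approximation error and the second moment.
2. **A trace bound replaces the two-coordinate coupling** (Section 5). Given the whole magnetization path, the dynamics is a product of operators that are triangular on polynomials. This bounds the conditional $\chi^2$ distance for every starting configuration, without a burn-in.

Section 4 and the Cheeger argument in Section 6 are standard [1, 11]. Triangularity on polynomials is a classical way to find the spectrum of urn chains such as the Bernoulli–Laplace model (see [4, 8]). Here we apply it along a random path. We prove everything we use, apart from basic textbook facts about finite Markov chains.

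## 2. The magnetization and its drift

Put $\eta=\sqrt{\delta/n}$, so that $w=\eta^{-2}$. We assume throughout that $N$ is large. Then $\eta$ is small and $n\eta=\sqrt{\delta n}$ is large.

By spin-flip symmetry we can realize the censored chain as
$$Y_t=\varepsilon_tX_t,\tag{1}$$
where $X_0=Y_0$ and $\varepsilon_t$ is the sign of the last nonzero term of $S(X_0),\dots,S(X_t)$. If there is no such term, $\varepsilon_t=1$.

The chain $S(X_t)$ moves from $s$ to $s\pm2/n$ with probability
$$b_\pm(s)=\frac{1\mp s}2\cdot\frac{1\pm\tanh\beta(s\pm1/n)}2,\qquad\text{so}\qquad b_+(s)-b_-(s)=\tfrac12f(s)+O(1/n).\tag{2}$$
Hence $M_t=S(Y_t)=|S(X_t)|$ is a birth-and-death chain on $\Lambda=\{1,1-\frac2n,\dots\}\cap[0,1]$. Its transition probabilities are $b_\pm$, except at the lowest state. There it cannot move down, and it moves up with probability at least $b_+$.

Let $Q$ and $\pi$ be the kernel and stationary law of $(M_t)$. The Glauber kernel is an average of orthogonal projections in $L^2(\mu)$, and $Q$ is its restriction to functions of $|S|$. So $Q$ is reversible and has nonnegative eigenvalues.

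Define the regularized drift and the corresponding travel time by
$$a(s)=\tfrac12|f(s)|+\eta,\qquad T(x)=\frac n2\,\Big|\int_x^\zeta\frac{ds}{a(s)}\Big|.$$
Note that $\eta\le a\le1$ on $[0,1]$. The next lemma contains all the calculus we need.

**Lemma 3.**

- (a) $\zeta^2\asymp\kappa\asymp\delta$, $\ \kappa\le1$, and $1-\zeta\ge c$.
- (b) $a(s')/a(s)=1+O(\eta)$ for $s,s'\in[0,1]$ with $|s-s'|\le2/n$.
- (c) $\sum_{s\in\Lambda}a(s)^{-2}\le C\eta^{-3}$.
- (d) $T(0)=t_n+O(w)$ and $T(1)=t_n^++O(w)$.

*Proof.* (a) On $[0,2]$ we have $-f''(s)=2\beta^2\tanh(\beta s)/\cosh^2(\beta s)\asymp s$. So $g(s)=f(s)/s=\int_0^1f'(us)\,du$ satisfies $-g'(s)\asymp s$. Since $g(\zeta)=0$, we get $\delta=g(0)\asymp\zeta^2$, $\ \kappa=-\zeta g'(\zeta)\asymp\zeta^2$, and
$$|f(s)|\asymp s\,|s^2-\zeta^2|\ \ge\ c\,\delta\min(s,|s-\zeta|)\qquad(0\le s\le2).\tag{3}$$
Also $\kappa=1-\beta(1-\zeta^2)\le1$ and $\zeta\le\tanh(1+\delta_0)$.

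(b) We have $|f'(s)|\le\delta+Cs^2$. For $s\le2\zeta$ this is at most $C\delta=Cn\eta^2$. For $s\ge2\zeta$ it is at most $C|f(s)|/\zeta$ by (3), and $1/\zeta\le Cn\eta$ because $n\eta\zeta\asymp\sqrt N$. In both cases $|f'(s)|\le Cn\eta\,a(s)$. Thus $\log a$ is $Cn\eta$-Lipschitz.

(c) The points of $\Lambda$ are $2/n$ apart and $\delta/n=\eta^2$. By (3), the sum is at most $C\sum_{i\ge0}(\eta+i\eta^2)^{-2}\le C\eta^{-3}$.

(d) We integrate $1/(2a)=1/(|f|+2\eta)$ over the intervals $[0,\frac\zeta2]$, $[\frac\zeta2,\zeta]$ and $[\zeta,\frac{3\zeta}2]$. Put $\lambda=\delta,\kappa,\kappa$ respectively, and let $u$ be the distance to the endpoint where $f$ vanishes. Taylor's theorem gives $|f|=\lambda u+O(\zeta u^2)$, and (3) gives $|f|\ge c\delta u$. Hence
$$\frac1{|f|+2\eta}=\frac1{\lambda u+2\eta}+O(\zeta/\delta^2).$$
Since $\lambda\zeta/\eta\asymp\sqrt N$, the integral over each interval is
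$$\frac1\lambda\log\Big(1+\frac{\lambda\zeta}{4\eta}\Big)+O(\zeta^2/\delta^2)=\frac{\log N}{2\lambda}+O(1/\delta).$$
The first two intervals give $T(0)$. For $T(1)$, write $\int_\zeta^1=\int_\zeta^{3\zeta/2}+\int_{3\zeta/2}^2-\int_1^2$. The last two integrals are $O(1/\delta)$, because $|f(s)|\ge cs^3$ on both ranges. ∎

## 3. The hitting time of equilibrium

Let $z$ be a point of $\Lambda$ nearest to $\zeta$, and let $\tau=\min\{t\ge0:M_t=z\}$.

**Proposition 4.** *Uniformly in $x\in\Lambda$,*
$$\mathbb E_x\tau=T(x)+O(w),\qquad \operatorname{Var}_x\tau\le Cw^2.$$
*Moreover, $\mathbb E_\pi\tau\le Cw$ and $\sum_x\pi(x)|x-z|\le C/\sqrt{\delta n}$.*

The point $z$ splits $\Lambda$ into a lower and an upper arm, which we treat together. List either arm as $s_0,s_1,\dots,s_\ell=z$, starting from the endpoint of $\Lambda$. For $k<\ell$ put $a_k=a(s_k)$, and let $p_k$ and $q_k$ be the probabilities of stepping from $s_k$ toward and away from $z$. Thus $q_0=0$.

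The function $f$ is positive on $(0,\zeta)$ and negative on $(\zeta,1]$. So (2) and Lemma 3(a) give
$$p_k\ge c,\qquad p_k-q_k=a_k+O(\eta).\tag{4}$$
There is one exception: the second estimate fails for $k=0$ on the lower arm. In that case $s_0\le1/n$, so $a_0\asymp\eta$.

**Lemma 5.** *Let $j\in\{0,1,2\}$. Suppose that $|y_0|\le a_0^{-j-1}$ and*
$$|p_ky_k-q_ky_{k-1}|\le a_k^{-j}\qquad(1\le k<\ell).$$
*Then $|y_k|\le Ca_k^{-j-1}$ for all $k<\ell$.*

*Proof.* Put $B_k=a_k^{j+1}|y_k|$. For $k\ge1$, (4) gives $q_k/p_k\le1-a_k+C\eta$. With Lemma 3(b), this yields a constant $A\ge1$ such that
$$B_k\le\frac{q_k}{p_k}\Big(\frac{a_k}{a_{k-1}}\Big)^{j+1}B_{k-1}+\frac{a_k}{p_k}\le(1-a_k+A\eta)B_{k-1}+Aa_k.$$
If $a_k\ge2A\eta$, then
$$B_k\le(1-\tfrac{a_k}2)B_{k-1}+\tfrac{a_k}2\cdot2A\le\max(B_{k-1},2A).$$
Otherwise $B_k\le(1+2A\eta)\max(B_{k-1},2A)$. By Lemma 3(c), this second case occurs for at most $(2A\eta)^2\sum_ka_k^{-2}\le C/\eta$ indices. Hence $B_k\le2A(1+2A\eta)^{C/\eta}=O(1)$. ∎

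*Proof of Proposition 4.* Let $\xi_k$ be the time needed to go from $s_k$ to $s_{k+1}$, and put $m_k=\mathbb E\xi_k$ and $v_k=\mathbb E\xi_k^2$. The variable $\xi_0$ is geometric, so $m_0=1/p_0\le C$ and $v_0\le C$.

For $k\ge1$, the time remaining after the first step is $0$ with probability $p_k$. With probability $q_k$ it is a sum of independent copies of $\xi_{k-1}$ and $\xi_k$. Otherwise it is a copy of $\xi_k$. Taking first and second moments gives
$$p_km_k-q_km_{k-1}=1,\qquad p_kv_k-q_kv_{k-1}=2m_k-1+2q_km_{k-1}m_k.\tag{5}$$
We now apply Lemma 5 three times, each time after dividing by a constant.

*With $j=0$,* the first recursion gives $m_k\le C/a_k$.

*With $j=2$,* the second recursion then gives $v_k\le C/a_k^3$.

*With $j=1$,* take $y_k=m_k-1/a_k$. By (5), (4) and Lemma 3(b),
$$p_ky_k-q_ky_{k-1}=1-\frac{p_k-q_k}{a_k}+q_k\Big(\frac1{a_{k-1}}-\frac1{a_k}\Big)=O(\eta/a_k).$$
Also $y_0=(a_0-p_0)/(a_0p_0)=O(\eta/a_0^2)$. This follows from (4) on the upper arm and from $a_0\asymp\eta$ on the lower arm. Applying the lemma to $y_k/\eta$ gives $y_k=O(\eta/a_k^2)$. By Lemma 3(b) again,
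$$m_k=\frac n2\,\Big|\int_{s_k}^{s_{k+1}}\frac{ds}{a(s)}\Big|+O(\eta/a_k^2).$$

Starting from $x=s_i$, the time $\tau$ is a sum of independent copies of $\xi_i,\dots,\xi_{\ell-1}$. Replacing the endpoint $z$ of the integral by $\zeta$ costs at most $1/\eta\le w$. Lemma 3(c) therefore gives
$$|\mathbb E_x\tau-T(x)|\le w+C\eta\sum_ka_k^{-2}\le Cw,\qquad \operatorname{Var}_x\tau\le\sum_kv_k\le\frac C\eta\sum_ka_k^{-2}\le Cw^2.$$

For the stationary bounds, multiply the first recursion in (5) by $\pi(s_k)$. Since $\pi(s_k)q_k=\pi(s_{k-1})p_{k-1}$, it telescopes to
$$\Pi_k:=\pi(\{s_0,\dots,s_k\})=\pi(s_k)p_km_k\le\frac C\eta\,\pi(s_k)p_k.\tag{6}$$
So each arm contributes $\sum_k\Pi_km_k\le C\eta^{-2}$ to $\mathbb E_\pi\tau$. It contributes $\frac2n\sum_k\Pi_k\le C/(n\eta)$ to $\sum_x\pi(x)|x-z|$. ∎

## 4. Cutoff for the magnetization

Let $\bar d_x(t)=\|Q^t(x,\cdot)-\pi\|_{\rm TV}$.

**Proposition 6.** *For every $x\in\Lambda$ and $\gamma\ge4$,*
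$$\bar d_x(T(x)-\gamma w)\ge1-C/\gamma,\qquad \bar d_x(T(x)+\gamma w)\le C/\sqrt\gamma.$$

*Proof.* Put $H=\mathbb E_\pi\tau$. We claim that for integers $t\ge0$ and $u\ge1$,
$$\bar d_x(t)\ge\mathbb P_x(\tau>t+u)-H/u,\qquad \bar d_x(t+u)\le\mathbb P_x(\tau>t)+\sqrt{H/u}.\tag{7}$$
Proposition 4 gives $H\le Cw$ and, by Chebyshev's inequality, $\mathbb P_x(|\tau-T(x)|\ge\gamma w/4)\le C/\gamma^2$. So the proposition follows from (7) with $u=\lfloor\gamma w/2\rfloor$.

For the first bound in (7), consider the event that the chain visits $z$ during $[t,t+u]$. Its probability is at least $1-H/u$ under $\mathbb P_\pi$, and at most $\mathbb P_x(\tau\le t+u)$ under $\mathbb P_x$. By the Markov property at time $t$, these probabilities differ by at most $\bar d_x(t)$.

For the second bound, let $G(y)=\sum_{i\ge0}\big(Q^i(y,z)/\pi(z)-1\big)$. Then $(I-Q)G=-1$ off $z$, so $\mathbb E_y\tau=G(z)-G(y)$. Since $\pi(G)=0$, we get $G(z)=H$. The terms of the series $G(z)$ are nonnegative and nonincreasing, because $Q$ is reversible with nonnegative eigenvalues. By Cauchy–Schwarz and reversibility,
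$$4\bar d_z(u)^2\le\sum_y\frac{Q^u(z,y)^2}{\pi(y)}-1=\frac{Q^{2u}(z,z)}{\pi(z)}-1\le\frac H{2u}.$$
Now apply the strong Markov property at $\tau$, and use that $\bar d_z$ is nonincreasing. ∎

## 5. From the magnetization to the configuration

Let $K_t$ be the number of plus spins of $X_t$, and let $\Omega_k$ be the set of configurations with $k$ plus spins. Define the random variable
$$\Delta_t=\big\|\mathbb P_\sigma(X_t\in\cdot\mid K_0,\dots,K_t)-\mathrm{Unif}(\Omega_{K_t})\big\|_{\rm TV}.$$

The sign $\varepsilon_t$ in (1) is a function of $K_0,\dots,K_t$. So, given this path, the law of $Y_t$ is within $\Delta_t$ of the uniform law on $\{S=M_t\}$. The censored chain is irreducible and commutes with permutations of the sites, so $\nu=\sum_s\pi(s)\,\mathrm{Unif}\{S=s\}$. It follows that
$$\bar d_{S(\sigma)}(t)\le d_\sigma(t)\le\bar d_{S(\sigma)}(t)+\mathbb E_\sigma\Delta_t.\tag{8}$$

**Proposition 7.** *For every starting configuration $\sigma$, integer $t\ge0$ and $r\in[0,1)$,*
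$$\mathbb E_\sigma\Delta_t\le\mathbb P_\sigma(r<M_t<1)+\sqrt{\frac n{1-r^2}}\,\Big(1-\frac1n\Big)^t.$$

*Proof.* If $K_0\in\{0,n\}$, then $\Delta_t=0$ by symmetry. So assume $0<K_0<n$.

**Step 1: the conditional distance is bounded by a trace.** For $|k-k'|\le1$, define a kernel $R_{k,k'}$ from $\Omega_k$ to $\Omega_{k'}$ as follows.

- $R_{k,k+1}$ flips one of the $m=n-k$ minus spins, chosen uniformly.
- $R_{k,k-1}$ flips one of the $m=k$ plus spins, chosen uniformly.
- $R_{k,k}$ is the identity.

Put $\theta_{k,k'}=1-1/m$ in the first two cases, and $\theta_{k,k}=1$.

A Glauber transition probability from $\Omega_k$ to $\Omega_{k'}$ equals the corresponding entry of $R_{k,k'}$ times a factor depending only on $k$ and $k'$. So, given the path, $X_t$ has law $R(\sigma,\cdot)$, where
$$R=R_{K_0,K_1}\cdots R_{K_{t-1},K_t}.$$
Since $\binom nk(n-k)=\binom n{k+1}(k+1)$, the kernels $R_{k,k'}$ and $R_{k',k}$ are adjoint for the uniform probability measures. Thus $R^*$ is the product along the reversed path. By permutation symmetry, all diagonal entries of $RR^*$ are equal. Cauchy–Schwarz now gives
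$$1+4\Delta_t^2\le|\Omega_{K_t}|\sum_{\sigma'}R(\sigma,\sigma')^2=|\Omega_{K_0}|\,RR^*(\sigma,\sigma)=\operatorname{tr}(RR^*).$$

**Step 2: bounding the trace.** On each $\Omega_k$, let $\mathcal P_j$ be the span of the monomials $\sigma_I=\prod_{i\in I}\sigma_i$ with $|I|\le j$, and let $\mathcal P_{-1}=\{0\}$. Then $\mathcal P_n$ contains all functions, and $\dim(\mathcal P_j/\mathcal P_{j-1})\le\binom nj$.

Suppose $R_{k,k'}$ flips one of the $m$ spins of sign $\alpha$. For $|I|=j$, let $e_I=\prod_{i\in I}\frac{1+\alpha\sigma_i}2$ be the indicator that all spins in $I$ have sign $\alpha$. This event holds after the step exactly when it held before and the flipped site is outside $I$. Therefore
$$R_{k,k'}\,e_I=(1-j/m)_+\,e_I.$$
Now $e_I$ is a nonzero multiple of $\sigma_I$ plus terms of lower degree. So $R_{k,k'}$ maps each $\mathcal P_j$ into $\mathcal P_j$, and $R_{k,k'}\sigma_I\equiv(1-j/m)_+\sigma_I$ modulo $\mathcal P_{j-1}$. Moreover, $(1-j/m)_+\le\theta_{k,k'}^{\,j}$ by Bernoulli's inequality.

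Put
$$D_t=\prod_{i<t}\theta_{K_i,K_{i+1}},\qquad D_t'=\prod_{i<t}\theta_{K_{i+1},K_i}.$$
Then $RR^*$ acts on $\mathcal P_j/\mathcal P_{j-1}$ as a scalar between $0$ and $(D_tD_t')^j$. Hence
$$1+4\Delta_t^2\le\operatorname{tr}(RR^*)\le(1+D_tD_t')^n\le e^{nD_tD_t'}.$$
Since $\Delta_t\le1$, and $e^y\le1+2y$ on $[0,1]$, we obtain $\Delta_t^2\le nD_tD_t'$.

The definition of $\theta$ gives $k(n-k)\,\theta_{k,k'}=k'(n-k')\,\theta_{k',k}$. Applying this along the path gives $(1-M_0^2)D_t=(1-M_t^2)D_t'$. Thus
$$\Delta_t\le\sqrt{\frac n{1-r^2}}\;D_t\qquad\text{on }\{M_t\le r\}.\tag{9}$$

**Step 3: averaging over the path.** If $D_t>0$, then $0<K_t<n$, because a step into $0$ or $n$ has $\theta=0$. In that case, writing $s=S(X_t)$ and using (2),
$$\mathbb E[1-\theta_{K_t,K_{t+1}}\mid K_0,\dots,K_t]=\frac{b_+(s)}{n-K_t}+\frac{b_-(s)}{K_t}=\frac{2+\tanh\beta(s+\frac1n)-\tanh\beta(s-\frac1n)}{2n}\ge\frac1n.$$
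So $\mathbb E_\sigma D_t\le(1-1/n)^t$. To finish, use (9) on $\{M_t\le r\}$, the bound $\Delta_t\le1$ on $\{r<M_t<1\}$, and $\Delta_t=0$ on $\{M_t=1\}$. ∎

### Proof of Theorem 1

*All-plus start.* Here $\Delta_t=0$, so $d_{\mathbf 1}=\bar d_1$ by (8). Apply Proposition 6 and Lemma 3(d).

*Lower bound.* Start from a configuration of magnetization $x=\min\Lambda\le1/n$. Then $T(x)=T(0)+O(1/\eta)=t_n+O(w)$. Apply (8) and Proposition 6.

*Upper bound.* Let $t=\lfloor t_n+\gamma w\rfloor$. For every $x\in\Lambda$ we have $T(x)\le\max(T(0),T(1))\le t_n+Cw$. So $\bar d_x(t)\le C/\sqrt\gamma$ by Proposition 6.

Take $r=(1+\zeta)/2$, so that $1-r^2\ge c$ and $r-z\ge c$. By Markov's inequality and the last bound of Proposition 4,
$$\mathbb P_\sigma(M_t>r)\le\bar d_{S(\sigma)}(t)+\pi((r,1])\le\frac C{\sqrt\gamma}+\frac C{\sqrt{\delta n}}.$$
Finally, $\kappa\le1$ gives $t_n\ge\frac n2\log(\delta^2n)$, and hence
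$$\sqrt n\,(1-1/n)^t\le C\delta^{-1}e^{-\gamma/\delta}\le C/\gamma.$$
Proposition 7 and (8) now give the upper bound.

If $N\to\infty$, then $\delta n\to\infty$ and $t_n\asymp t_n^+\asymp w\log N$. So these bounds give cutoff with window $w$. ∎

## 6. The spectral gap

*Proof of Theorem 2.* Every eigenvalue of $Q$ is an eigenvalue of the censored kernel. Conversely, let $\phi$ be a possibly complex eigenfunction of the censored kernel, with eigenvalue $\lambda$. If the average of $\phi$ over permutations of the sites is nonzero, then $\lambda$ is an eigenvalue of $Q$. Otherwise $\phi$ has mean zero on every level set of $S$, and so
$$|\lambda|^t|\phi(\sigma)|=|\mathbb E_\sigma\phi(Y_t)|\le2\|\phi\|_\infty\,\mathbb E_\sigma\Delta_t.$$
Apply Proposition 7 with $r=1-2/n$, which makes its first term vanish, and let $t\to\infty$. This gives $|\lambda|\le1-1/n$. Since $1/n\ge c\eta^2$, it remains to show that the gap of $Q$ is $\asymp\eta^2$.

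As $Q$ has nonnegative eigenvalues, its gap is the minimum of $\mathcal E(h)/\operatorname{Var}_\pi h$ over nonconstant $h$. Here
$$\mathcal E(h)=\sum\pi(s_k)p_k\,(h_k-h_{k+1})^2,\qquad h_k=h(s_k),$$
and sums run over the edges of both arms.

*Lower bound.* Subtract a constant so that $h(z)=0$. Summation by parts, (6) and Cauchy–Schwarz give
$$\pi(h^2)=\sum\Pi_k(h_k^2-h_{k+1}^2)\le\frac C\eta\sum\pi(s_k)p_k\,|h_k^2-h_{k+1}^2|\le\frac C\eta\sqrt{2\,\mathcal E(h)\,\pi(h^2)}.$$
So $\operatorname{Var}_\pi h\le\pi(h^2)\le C\eta^{-2}\mathcal E(h)$.

*Upper bound.* The lower arm has $\ell\asymp n\zeta\asymp\sqrt N/\eta$ edges. So we may take $J$ to be its last $L=\lfloor1/\eta\rfloor$ points before $z$, and $s_0\notin J$. Since $a(\zeta)=\eta$, Lemma 3(b) gives $a\le C\eta$ on $J$. For $s_k\in J$, (4) then gives
$$\frac{\pi(s_{k-1})p_{k-1}}{\pi(s_k)p_k}=\frac{q_k}{p_k}=1+O(\eta).$$
As $p_k\asymp1$, it follows that $\pi(s)\asymp\pi(J)/L$ on $J$. Let $h$ increase by one between consecutive points of $J$ and be constant on either side. Then $\mathcal E(h)\le\pi(J)$ and $\operatorname{Var}_\pi h\ge c\,\pi(J)L^2$. So the gap is at most $C\eta^2=C\delta/n$. ∎

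## References

1. D. Aldous and J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002.
2. A. D. Barbour, G. Brightwell and M. Luczak, Convergence to equilibrium for density dependent Markov jump processes, arXiv:2505.12926.
3. G.-Y. Chen and L. Saloff-Coste, Computing cutoff times of birth and death chains, *Electron. J. Probab.* 20 (2015); arXiv:1502.00361.
4. P. Diaconis and M. Shahshahani, Time to reach stationarity in the Bernoulli–Laplace diffusion model, *SIAM J. Math. Anal.* 18 (1987), 208–218.
5. J. Ding, E. Lubetzky and Y. Peres, Censored Glauber dynamics for the mean field Ising model, *J. Stat. Phys.* 137 (2009); arXiv:0812.0633.
6. J. Ding, E. Lubetzky and Y. Peres, The mixing time evolution of Glauber dynamics for the mean-field Ising model, *Comm. Math. Phys.* 289 (2009); arXiv:0806.1906.
7. J. Ding, E. Lubetzky and Y. Peres, Total variation cutoff in birth-and-death chains, *Probab. Theory Related Fields* 146 (2010); arXiv:0801.2625.
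8. K. Khare and H. Zhou, Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions, *Ann. Appl. Probab.* 19 (2009), 737–777.
9. C. Lancia, F. R. Nardi and B. Scoppola, Entropy-driven cutoff phenomena, *J. Stat. Phys.* 149 (2012); arXiv:1102.4517.
10. D. A. Levin, M. J. Luczak and Y. Peres, Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability, *Probab. Theory Related Fields* 146 (2010), 223–265.
11. D. A. Levin, Y. Peres and E. L. Wilmer, *Markov Chains and Mixing Times*, American Mathematical Society, 2009.
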